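\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\begin{center}
{\Large\bf Sign and Singularities of the Thermodynamic\\[2pt] Curvature of Deformed Bosons and Fermions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the thermodynamic curvature is positive for the ideal $q$-deformed boson gas and negative for the ideal $q$-deformed fermion gas. This holds for every deformation parameter, every admissible temperature and fugacity, and every one-particle spectrum with at least three levels. The main step is an invariance theorem: the Jackson derivative preserves two classes of statistics, one with positive and one with negative curvature. The result therefore holds for any number $m$ of Jackson derivatives with independent parameters. For bosons in $D$ dimensions with dispersion $\epsilon\propto p^\sigma$ and $m\ge1$ symmetric derivatives, we find the exact behavior at the limiting fugacity. The curvature diverges there if and only if $D/\sigma+m\le3$. In particular, the singularity previously reported in three dimensions is a square-root branch point at which the curvature is finite.
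\end{abstract}

PACS number(s): 05.20.-y, 05.30.-d, 05.70.Fh

\section{Introduction}

Bose and Fermi statistics follow from the commutation and anticommutation rules of the creation and annihilation operators. Deforming these rules gives the $q$-oscillators of Biedenharn and Macfarlane \cite{Bie,Mac}. Lavagno and Narayana Swamy formulated the thermodynamics of the corresponding gases by putting the Jackson derivative (JD) in the place of the ordinary derivative \cite{LS1,LS2}.

Different statistics can be compared through the scalar curvature $R$ of the space of equilibrium states \cite{Wei,Rup}. Janyszek and Mruga{\l}a found that $R$ has opposite signs for ideal bosons and fermions, and related the sign to statistical attraction or repulsion \cite{JM}. Pessoa and Cafaro gave formulas and plots for power-law densities of states \cite{PC}. Generalized statistics need not have a definite sign. For example, the curvature of the gases in \cite{NA} changes sign as the fugacity varies, and quantum group invariant gases show anyonic behavior \cite{Ub}.

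The closest earlier work is that of Mirza and Mohammadzadeh \cite{MM}, who built a metric from two JDs of the logarithm of the partition function. By evaluating $R$ for selected deformation parameters and dimensions, they concluded that it is positive for $q$-bosons and negative for $q$-fermions. They also located a singular point at the fugacity $z=q^2$ (for $q<1$) and identified it with condensation. That identification was later used in a model of dark matter \cite{Mal}, and similar studies have recently been made for quons and inclusion statistics \cite{You,Inc}. As far as we know, the sign of $R$ for the $q$-deformed gases has not been proved in any dimension.

Here we prove it for arbitrary spectra and for deformations of arbitrary order. A JD amounts to averaging over a range of fugacities, and such averaging can in general reverse the sign of $R$. Our main contribution is to show that the particular average defined by the JD does not.

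The paper has the following plan. Section 2 recalls the $q$-calculus and defines the metrics. Section 3 proves the invariance theorem and the sign of the curvature. Section 4 determines the nature of the singular point and compares it with the condensation point.

\section{Deformed algebra and $q$-calculus}

The symmetric $q$-oscillators obey $cc^\dagger-kq^kc^\dagger c=q^{-N}$, with $k=1$ for bosons and $k=-1$ for fermions. We write $[j]=(q^j-q^{-j})/(q-q^{-1})$, $\beta=1/k_BT$ and $z=e^{-\gamma}$. A level of energy $\epsilon$ contributes to $\ln{\cal Z}$ the amount
\[
\ell(x)=-k\ln(1-ke^x),\qquad x=\ln z-\beta\epsilon .
\]
In the variable $x$, the JD with positive parameters $p\ne q$ is
\begin{equation}\label{JD}
\frac{f(x+\ln p)-f(x+\ln q)}{p-q}=(Jf')(x),\qquad
(Jf)(x)=\frac1{p-q}\int_{x+\ln q}^{x+\ln p}f(t)\,dt .
\end{equation}
The choice $p=q^{-1}$ is the symmetric calculus and $p=1$ is the standard one. In the symmetric case the occupation number of \cite{LS2} is
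\begin{equation}\label{occ}
n=J\ell'=\frac1{q-q^{-1}}\ln\frac{e^{-x}-kq^{-k}}{e^{-x}-kq^{k}} .
\end{equation}

By a \emph{spectrum} we mean a positive measure $\rho$ on the energy axis whose support has a lowest point $\epsilon_0$, and for which $\int e^{-\beta\epsilon}d\rho<\infty$ for all $\beta>0$. It may be discrete, continuous or mixed. A positive function $w(x)$, which we call the \emph{weight}, defines the metric
\begin{equation}\label{metric}
(G_{\beta\beta},G_{\beta\gamma},G_{\gamma\gamma})
=\int(\epsilon^2,\epsilon,1)\,w(-\gamma-\beta\epsilon)\,d\rho(\epsilon).
\end{equation}
The \emph{deformed gas of order $m$} has the weight
\begin{equation}\label{weight}
w=J_1J_2\cdots J_m w_0,\qquad w_0=\ell''=\frac{e^x}{(1-ke^x)^2},
\end{equation}
where $J_i$ has its own parameters $(p_i,q_i)$. With equal symmetric parameters, two orders are of special interest:
\begin{itemize}
\item For $m=2$, $w$ is the second JD of $\ell$, and (\ref{metric}) is the metric of \cite{MM}.
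\item For $m=1$, $w=n'$, and (\ref{metric}) is the ordinary response matrix $-\partial(U,N)/\partial(\beta,\gamma)$ of the gas with occupation number (\ref{occ}).
\end{itemize}
The admissible states have $\beta>0$ and $z>0$. For bosons we also require
\[
ze^{-\beta\epsilon_0}<\prod_{i=1}^m\frac1{\max(p_i,q_i)} .
\]
The weight (\ref{weight}) and all its derivatives are $O(e^x)$ as $x\to-\infty$. Hence (\ref{metric}) converges and may be differentiated under the integral sign.

\section{Thermodynamic curvature of a deformed gas}

The metric (\ref{metric}) is the Hessian of $\int\phi(x)\,d\rho$, where $\phi''=w$ and $\phi=O(e^x)$ at $-\infty$. It is positive definite when there are at least two levels, by the Cauchy--Schwarz inequality. The scalar curvature of a two-dimensional Hessian metric is \cite{JM,PC}
\begin{equation}\label{R}
R=-\frac1{2g^2}\det\begin{pmatrix}
G_{\beta\beta}&G_{\beta\gamma}&G_{\gamma\gamma}\\
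\partial_\beta G_{\beta\beta}&\partial_\beta G_{\beta\gamma}&\partial_\beta G_{\gamma\gamma}\\
\partial_\gamma G_{\beta\beta}&\partial_\gamma G_{\beta\gamma}&\partial_\gamma G_{\gamma\gamma}
\end{pmatrix},\qquad g=\det G .
\end{equation}
As in \cite{MM}, the sphere has positive curvature.

\begin{theorem}\label{T1}
Consider a deformed gas of any order, with any parameters $(p_i,q_i)$ and any spectrum whose support has at least three points. At every admissible state, $R>0$ for bosons and $R<0$ for fermions.
\end{theorem}

The sign is governed by the expression
\begin{equation}\label{Q}
Q[w]=2ww''^2-w'^2w''-ww'w'''=w^3(2r'^2-rr''),\qquad r=w'/w .
\end{equation}
Where $w'\ne0$ we also have $Q[w]=w'^3\,(w/w')''$. We introduce two classes of smooth weights.
\begin{itemize}
\item The class ${\cal B}$ consists of functions on a half-line $(-\infty,x_*)$ which are positive together with all their derivatives, and which satisfy $Q[w]<0$.
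\item Call $w$ a \emph{bell} if it is positive on $\mathbb R$, tends to $0$ at $\pm\infty$, has exactly one critical point, and satisfies $w''^2-w'w'''>0$ everywhere. The class ${\cal F}$ consists of the bells with $Q[w]>0$.
\end{itemize}

\begin{theorem}\label{T2}
Every operator $J$ of the form (\ref{JD}) maps ${\cal B}$ into ${\cal B}$ and ${\cal F}$ into ${\cal F}$.
\end{theorem}

We first connect $Q$ with $R$. This uses standard facts on Chebyshev systems, in particular the composition formula \cite{Kar}: for integrable products $f_ig_j$,
\begin{equation}\label{comp}
\det\Big[\int f_ig_j\,d\rho\Big]_{i,j=1}^3
=\int_{\epsilon_1<\epsilon_2<\epsilon_3}\det[f_i(\epsilon_l)]\,\det[g_j(\epsilon_l)]\,d\rho^{\otimes3}.
\end{equation}

\begin{lemma}\label{L1}
Let $w$ be a weight for which (\ref{metric}) may be differentiated under the integral sign, and let the support of $\rho$ have at least three points. Suppose that $ww''-w'^2$ and $Q[w]$ have no zeros on an interval containing all the values $\ln z-\beta\epsilon$, $\epsilon\in\operatorname{supp}\rho$. Then $R$ has the sign of $-Q[w]$.
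\end{lemma}

\begin{proof}
The rows of the matrix in (\ref{R}) are the integrals of $(\epsilon^2,\epsilon,1)$ against $w$, $-\epsilon w'$ and $-w'$. Apply (\ref{comp}) and substitute $\epsilon=(\ln z-x)/\beta$. This gives
\begin{equation}\label{Rint}
R=-\frac1{2\beta g^2}\int_{\epsilon_1<\epsilon_2<\epsilon_3}\prod_{i<j}(\epsilon_j-\epsilon_i)\;{\cal T}(x_3,x_2,x_1)\,d\rho^{\otimes3}.
\end{equation}
Here $x_3<x_2<x_1$, and ${\cal T}(t_1,t_2,t_3)$ is the determinant with rows $(w(t_i),w'(t_i),t_iw'(t_i))$.

Since $r'\neq0$, we may write $xr=f(r)$, and then $f''=(2r'^2-rr'')/r'^3$. For $t_1<t_2<t_3$ the mean value theorem for divided differences gives
\[
{\cal T}(t_1,t_2,t_3)=\tfrac12f''(\xi)\,w(t_1)w(t_2)w(t_3)\prod_{i<j}\big(r(t_j)-r(t_i)\big)
\]
for some intermediate $\xi$. The last product has the sign of $r'^3$, so ${\cal T}$ has the sign of $Q[w]$. The domain of integration in (\ref{Rint}) has positive measure, and the claim follows.
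\end{proof}

For two levels, (\ref{Rint}) gives $R=0$. Three levels are thus necessary in Theorem \ref{T1}.

We turn to Theorem \ref{T2}. Both classes are invariant under translations and multiplication by positive constants. It therefore suffices to treat
\[
W(x)=\int_a^bw(t)\,dt,\qquad a=x-h,\quad b=x+h,\quad h>0 .
\]
Fix $x$, use subscripts for values at $a$ and $b$, and put
\[
I=W,\quad A=W'=w_b-w_a,\quad B=W''=w'_b-w'_a,\quad C=W'''=w''_b-w''_a .
\]
Then
\begin{equation}\label{QW}
Q[W]=I(2B^2-AC)-A^2B .
\end{equation}
Define the column vectors
\[
Lf=\Big(\int_a^bf\,dt,\ f_b-f_a,\ f'_b-f'_a\Big),\qquad {\bf j}(t)=\big(w(t),w'(t),w''(t)\big).
\]

\begin{lemma}\label{L2}
For every smooth $w$ on $[a,b]$,
\begin{equation}\label{split}
Q[W]=\det\big(Lw,Lw',L(tw')\big)-2h\int_a^b\det\big({\bf j}(a),{\bf j}(t),{\bf j}(b)\big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The right side of (\ref{QW}) is the determinant with columns $Lw=(I,A,B)$, $Lw'=(A,B,C)$ and $(0,A,2B)$. An integration by parts gives
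\[
(0,A,2B)=L\big((t-x)w'\big)+Lw-h\big({\bf j}(a)+{\bf j}(b)\big).
\]
Insert this as the third column. In the term proportional to $h$, use $Lw=\int_a^b{\bf j}\,dt$ and $Lw'={\bf j}(b)-{\bf j}(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for the class ${\cal B}$]
Let $w\in{\cal B}$. Clearly $W$ and all its derivatives are positive on $(-\infty,x_*-h)$. By Bernstein's theorem on absolutely monotone functions \cite{Wid},
\begin{equation}\label{Bern}
w(t)=\int_{[0,\infty)}e^{\lambda t}\,d\omega(\lambda)
\end{equation}
for a positive measure $\omega$. Hence $w'$ is log-convex, and so
\begin{equation}\label{lc}
w'_aw''_b-w'_bw''_a\ge0 .
\end{equation}
The determinants $\det[\lambda_l^{\,i-1}]$ and $\det[e^{\lambda_lt_j}]$ are positive for increasing arguments. By (\ref{comp}), the integrand in (\ref{split}) is therefore nonnegative. It remains to show that the first term of (\ref{split}) is negative.

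Put $\varphi=w/w'$, so that $\varphi''=Q[w]/w'^3<0$. Taylor's formula on $[a,b]$ gives
\[
w(t)=\big(\varphi_a+\varphi'_a(t-a)\big)w'(t)+\int_a^b\varphi''(\tau)\,(t-\tau)_+w'(t)\,d\tau .
\]
The first term is a combination of $w'$ and $tw'$ and drops out of the determinant. For $a<\tau<b$, set $u=b-\tau$, $v=\tau-a$ and
\begin{align*}
X_+&=L\big((t-\tau)_+w'\big)=(Y_+,\ uw'_b,\ w'_b+uw''_b),\\
X_-&=L\big((\tau-t)_+w'\big)=(Y_-,\ -vw'_a,\ w'_a-vw''_a),
\end{align*}
where the integrals $Y_\pm$ are positive. Since $L(tw')=X_+-X_-+\tau Lw'$, we obtain
\[
\det\big(Lw,Lw',L(tw')\big)=\int_a^b\varphi''(\tau)K(\tau)\,d\tau,\qquad K=\det(X_-,Lw',X_+).
\]
Now $Lw'-X_+/u-X_-/v=(Y,0,-S)$, where
\[
Y=\int_a^b\Big(1-\frac{(t-\tau)_+}u-\frac{(\tau-t)_+}v\Big)w'(t)\,dt>0,\qquad
S=\frac{w'_b}u+\frac{w'_a}v>0 .
\]
Expanding $K$ along this column gives
\[
K=Y\big[(u+v)w'_aw'_b+uv(w'_aw''_b-w'_bw''_a)\big]+S\big(uw'_bY_-+vw'_aY_+\big).
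\]
This is positive by (\ref{lc}). Since $\varphi''<0$, we conclude that $Q[W]<0$.
\end{proof}

For fermions the two terms in (\ref{split}) cannot be treated in this way, because $w$ has no representation (\ref{Bern}). We use instead the shape of the curve $(w,w')$ and a comparison with a power function.

\begin{lemma}\label{L3}
If $w$ is a bell, then $ww''<w'^2$ everywhere, and $W$ is a bell.
\end{lemma}

\begin{proof}
Let $x_0$ be the critical point. It is the maximum of $w$, and $w''(x_0)<0$ because $w''^2-w'w'''>0$. On either side of $x_0$ we may write $|w'|=\Sigma(y)$ as a function of $y=w\in(0,w(x_0))$. Then
\[
\Sigma''=-\frac{w''^2-w'w'''}{|w'|^3}<0 .
\]
A positive strictly concave function on this interval satisfies $y\Sigma'<\Sigma$, which is the inequality $ww''<w'^2$. At $x_0$ that inequality is immediate.

The concavity of both branches also shows that $t\mapsto(w(t),w'(t))$ is a strictly convex curve traversed clockwise. Every other point of the curve lies strictly to the right of the tangent at a given point. At the points $a$ and $b$, this reads
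\[
w''_aA-w'_aB>0,\qquad w'_bB-w''_bA>0 .
\]
Adding these gives
\begin{equation}\label{BAC}
B^2-AC>0,
\end{equation}
that is, $W''^2-W'W'''>0$.

Finally, $W$ is positive and tends to $0$ at $\pm\infty$. By strict log-concavity, $w(x+h)/w(x-h)$ is strictly decreasing. It exceeds $1$ for $x<x_0-h$ and is less than $1$ for $x>x_0+h$. Hence $W'$ has exactly one zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for the class ${\cal F}$]
Let $w\in{\cal F}$. By Lemma \ref{L3}, $W$ is a bell, and the same lemma applied to $W$ gives $A^2>IB$. Write (\ref{QW}) as
\[
Q[W]=I(B^2-AC)-B(A^2-IB).
\]
If $B\le0$, this is positive by (\ref{BAC}).

Suppose now that $B>0$. Then $a$ and $b$ lie strictly on the same side of $x_0$, since otherwise $w'_a\ge0\ge w'_b$. The sign of $Q[W]$ is unchanged by a reflection or dilation of the variable and by a rescaling of $w$. We may therefore assume that $w'>0$ on $[a,b]$ and
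\[
w_b=w'_b=1,\qquad w_a=y<1,\qquad w'_a=s<1 .
\]
Consider
\[
\theta=\frac{ww''}{w'^2}=\frac{d\ln w'}{d\ln w}.
\]
We have $\theta<1$ by Lemma \ref{L3}, and $\theta'=-Q[w]/w'^3<0$. The mean value $\bar\theta=\ln s/\ln y$ thus satisfies
\[
\theta_b<\bar\theta<\theta_a<1,\qquad \bar\theta>0 .
\]
In particular $y<s$. In this notation $A=1-y$, $B=1-s$ and $C=\theta_b-\theta_as^2/y$.

From $(w^2/w')'=(2-\theta)w$ we get
\begin{equation}\label{E}
E:=1-\frac{y^2}s=\int_a^b(2-\theta)w\,dt\le(2-\theta_b)I .
\end{equation}
Since $2B^2-AC>0$, Eqs.\ (\ref{QW}) and (\ref{E}) give
\begin{equation}\label{Psi}
(2-\theta_b)Q[W]\ge\Psi(\theta_a,\theta_b):=E\Big[2B^2+A\Big(\frac{\theta_as^2}y-\theta_b\Big)\Big]-(2-\theta_b)A^2B .
\end{equation}
At fixed $y$ and $s$ the function $\Psi$ is affine, with
\[
\frac{\partial\Psi}{\partial\theta_a}=\frac{EAs^2}y>0,\qquad
\frac{\partial\Psi}{\partial\theta_b}=-A(E-AB)=-A\Big[s(1-y)+y\Big(1-\frac ys\Big)\Big]<0 .
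\]
Therefore $\Psi(\theta_a,\theta_b)>\Psi(\bar\theta,\bar\theta)$.

To find the sign of the last quantity, put $\mu=1/(1-\bar\theta)>1$. Consider the power function $\hat w(t)=(t/\mu)^\mu$ on the interval $[\mu y^{1/\mu},\mu]$. It has the same end values $y,1$ and end slopes $s,1$ as $w$, and its $\theta$ is constantly $\bar\theta$. Thus (\ref{E}) and (\ref{Psi}) are equalities for $\hat w$, and
\[
\Psi(\bar\theta,\bar\theta)=(2-\bar\theta)\,Q[\hat W].
\]
Apply Lemma \ref{L2} to $\hat w$ on its interval. The first determinant vanishes because $t\hat w'=\mu\hat w$. For $t_1<t_2<t_3$,
\[
\det\big({\bf j}(t_1),{\bf j}(t_2),{\bf j}(t_3)\big)
=\mu^2(\mu-1)\,\hat w(t_1)\hat w(t_2)\hat w(t_3)\prod_{i<j}\Big(\frac1{t_j}-\frac1{t_i}\Big)<0 .
\]
Hence $Q[\hat W]>0$, and (\ref{Psi}) gives $Q[W]>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For the weight $w_0$ we have $r'=2kw_0$ and $r^2=1+4kw_0$. Equation (\ref{Q}) then gives
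\[
Q[w_0]=-2kw_0^4 .
\]
For bosons, $w_0=\sum_{j\ge1}je^{jx}$ on $x<0$, so $w_0\in{\cal B}$. For fermions, $w_0$ has its only critical point at $x=0$, it satisfies $w_0\le1/4$, and
\[
w_0''^2-w_0'w_0'''=4w_0^3(1-3w_0)>0 .
\]
So $w_0\in{\cal F}$. By Theorem \ref{T2}, the weight (\ref{weight}) lies in the same class as $w_0$.

In ${\cal F}$ we have $ww''<w'^2$ by Lemma \ref{L3}. In ${\cal B}$ we have $ww''>w'^2$ by (\ref{Bern}) and the Cauchy--Schwarz inequality: equality would make $w$ a single exponential, for which $Q=0$. Lemma \ref{L1} now applies in both cases.
\end{proof}

Theorem \ref{T2} fails for general averages over the fugacity. Take $k=1$ and the positive combination of two shifted Bose weights
\[
w(x)=e^{M}w_0(x-M)+\eta^2w_0(x),\qquad x=\eta\xi<0 .
\]
Let $M\to\infty$ and then $\eta\to0$. As a function of $\xi$, $w$ converges with its derivatives to $1+\xi^{-2}$, and $Q[1+\xi^{-2}]=24\xi^{-8}>0$. So $Q[w]>0$ on some interval, for suitable $M$ and $\eta$. Also $ww''>w'^2$, because $w$ is a positive sum of distinct exponentials. By Lemma \ref{L1}, three levels placed in that interval give $R<0$, although both components are bosonic.

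\section{Singular point and condensation}

For particles with $\epsilon\propto p^\sigma$ in $D$ dimensions, the spectrum is
\[
d\rho=\frac{c}{\Gamma(\nu)}\,\epsilon^{\nu-1}d\epsilon\quad(\epsilon>0),\qquad \nu=D/\sigma ,
\]
where $c$ is proportional to the volume. We take $m$ equal symmetric JDs and, by the symmetry $q\leftrightarrow q^{-1}$, assume $0<q<1$. Define
\[
F(x)=\frac1{\Gamma(\nu+2)}\int_0^\infty t^{\nu+1}w(x-t)\,dt,
\]
to be evaluated at $x=\ln z$. Since $Je^{jx}=([j]/j)e^{jx}$, for $z<q^m$ we have
\begin{equation}\label{F}
F=\sum_{j\ge1}k^{j+1}\frac{[j]^m}{j^{\nu+m+1}}\,z^j .
\end{equation}
The metric elements are
\[
G_{\beta\beta}=c\nu(\nu+1)\beta^{-\nu-2}F,\qquad G_{\beta\gamma}=c\nu\beta^{-\nu-1}F',\qquad G_{\gamma\gamma}=c\beta^{-\nu}F'' .
\]
For $m=2$ these are the polylogarithmic expressions of \cite{MM}. Substitution in (\ref{R}) gives
\begin{equation}\label{RF}
R=-\frac{(\nu+1)\beta^\nu}{2c}\,\frac{Q[F]}{\Lambda^2},\qquad \Lambda=(\nu+1)FF''-\nu F'^2 .
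\end{equation}
The factor $\beta^\nu$ is the low-temperature law $R\propto T^{-D/\sigma}$ at fixed fugacity found in \cite{MM}. Theorem \ref{T1} shows that its coefficient never vanishes.

\begin{theorem}\label{T3}
For bosons with $m\ge1$, put $\kappa=\nu+m$ and $z=q^me^{-\delta}$. As $\delta\downarrow0$ at fixed $\beta$, $R$ is asymptotic to a positive constant times
\[
\begin{cases}
\delta^{1-\kappa},&1<\kappa<2,\\
1/(\delta\ln^2\delta),&\kappa=2,\\
\delta^{\kappa-3},&2<\kappa<3,\\
\ln(1/\delta),&\kappa=3,\\
1,&\kappa>3 .
\end{cases}
\]
For $3<\kappa<4$, moreover, $R=R_*-R_1\delta^{\kappa-3}+O(\delta)$ with $R_*>0$ and $R_1>0$.
\end{theorem}

\begin{proof}
Let $b_0=(q^{-1}-q)^{-m}$. From (\ref{F}),
\begin{equation}\label{Fi}
F^{(i)}=b_0\sum_{j\ge1}\frac{(1-q^{2j})^m}{j^{\kappa+1-i}}\,e^{-j\delta}
=b_0\Li_{\kappa+1-i}(e^{-\delta})+(\text{analytic at }\delta=0).
\end{equation}
We use $\Li_1(e^{-\delta})=-\ln(1-e^{-\delta})$. We also use the fact that $\Li_s(e^{-\delta})-\Gamma(1-s)\delta^{s-1}$ is analytic at $\delta=0$ when $s$ is not a positive integer \cite{DLMF}.

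Since $\kappa>1$, both $F$ and $F'$ have finite positive limits. The Cauchy--Schwarz inequality gives $FF''\ge F'^2$, and hence $\Lambda\ge FF''$. For $\kappa>2$, $F''$ and $\Lambda$ therefore have finite positive limits. For $\kappa\le2$ we have $\Lambda\sim(\nu+1)FF''$, where
\[
F''\sim b_0\Gamma(2-\kappa)\delta^{\kappa-2}\quad(\kappa<2),\qquad F''\sim b_0\ln(1/\delta)\quad(\kappa=2).
\]
Likewise,
\[
F'''\sim b_0\Gamma(3-\kappa)\delta^{\kappa-3}\quad(\kappa<3),\qquad F'''\sim b_0\ln(1/\delta)\quad(\kappa=3).
\]
Whenever $1<\kappa\le3$ it follows that $F''^2/F'''\to0$, and so $-Q[F]\sim FF'F'''$. Equation (\ref{RF}) then gives the first four cases.

For $\kappa>3$ all four functions $F,\dots,F'''$ have finite limits, so $R$ has a finite limit $R_*$. In (\ref{Rint}), the factor $g$ stays bounded and $-{\cal T}$ is positive. The limit of $-{\cal T}$ is also positive whenever $0<\epsilon_1<\epsilon_2<\epsilon_3$, because the three arguments remain inside the domain of $w$. Fatou's lemma gives $R_*>0$.

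If $3<\kappa<4$, then $F$, $F'$ and $F''$ differ from their limits by $O(\delta)$. The function $F'''$ differs from its limit by $b_0\Gamma(3-\kappa)\delta^{\kappa-3}+O(\delta)$. Since $\Gamma(3-\kappa)<0$, the last assertion follows from (\ref{RF}).
\end{proof}

For the metric of \cite{MM} we have $m=2$, so the curvature diverges at $z=q^2$ exactly when $D/\sigma\le1$. The case plotted there, $D=3$ and $\sigma=2$, has $\kappa=7/2$, and
\[
R=R_*-R_1\sqrt{\ln(q^2/z)}+O(q^2-z).
\]
The slope becomes infinite, but the curvature remains finite. The value $R_*$ is obtained by inserting in (\ref{RF})
\[
F^{(i)}=\frac{\zeta(\frac92-i)-2\Li_{\frac92-i}(q^2)+\Li_{\frac92-i}(q^4)}{(q^{-1}-q)^2},\qquad i=0,1,2,3 .
\]

This singular point should be distinguished from the saturation of the excited states. By (\ref{occ}), their population is
\[
N=c\beta^{-\nu}\sum_{j\ge1}\frac{[j]}{j^{\nu+1}}\,z^j .
\]
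This is analytic and increasing for all $0<z<q$, so it is regular at $z=q^2$. The singularity at $z=q^2$ arises because the second JD evaluates $n$ at the shifted fugacity $z/q$. The population saturates at $z=q$. If condensation is defined by this saturation, its temperature is
\begin{equation}\label{Tc}
k_BT_c=\left[\frac Nc\,\frac{q^{-1}-q}{\zeta(\nu+1)-\Li_{\nu+1}(q^2)}\right]^{1/\nu}.
\end{equation}
It is positive for every $\nu>0$, in agreement with the conclusion of \cite{MM} that $q$-bosons condense in all dimensions. It is strictly lower than the temperature obtained from $z=q^2$ in \cite{MM,Mal}.

The metric that is singular at (\ref{Tc}) is the response metric, $m=1$. By Theorem \ref{T3}, its curvature diverges there exactly when $D/\sigma\le2$. For the three-dimensional non-relativistic gas it diverges as $(q-z)^{-1/2}$.

\section{Conclusion}

The Jackson derivative preserves the classes ${\cal B}$ and ${\cal F}$. As a consequence, deformed bosons have positive and deformed fermions have negative thermodynamic curvature for every spectrum with at least three levels, however strong the deformation and however often it is applied. This covers the symmetric, standard and two-parameter calculi. It also covers boxes of any dimension, traps, lattice bands and relativistic dispersion relations.

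At the limiting fugacity of the boson gas, the curvature diverges if and only if $D/\sigma+m\le3$. For the metric built from two Jackson derivatives, the singular point precedes the saturation of the excited states, and in three non-relativistic dimensions the curvature is finite there.

Two observations of \cite{MM} remain unproved. One is the monotone dependence of $R$ on the deformation parameter at fixed fugacity. The other is the sign of the non-Riemannian scalar obtained when the metric itself is differentiated with the JD.

\end{document}
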